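\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Critical points on polygons via folding]
{Critical points of Neumann eigenfunctions on polygons via folding the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Judge and Mondal on
second Neumann eigenfunctions of polygons. We show that on a Lip-1
polygon other than a rectangle, the eigenfunction is unique up to scale
and its only critical points are the two tips. The main step is an
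application of Stokes' theorem to the gradient map. We also show,
with no hypothesis on interior critical points, that some convex
quadrilateral has an isolated critical point that is unstable.
\end{abstract}

\maketitle

\section{Introduction}

The long-time profile of heat in an insulated plate is typically given by
a second Neumann eigenfunction $u$, and Rauch's `hot spots' conjecture
predicts that the extrema of $u$ lie on the boundary. Atar and Burdzy
\cite{AB} proved this by probabilistic methods for Lip-1 domains, the
regions between the graphs of two functions with Lipschitz constant at
most one. Judge and Mondal proved it for triangles \cite{JM-tri}. Proofs
have recently been announced for smooth simply connected plane domains
\cite{OpenAI} and for rougher ones \cite{Ban, Li}.

On a polygon one can ask for more, namely for all of the critical points
of $u$, including those on the boundary, and for their behavior when the
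polygon moves. Judge and Mondal \cite{JM} proved one theorem about each
question. In this paper we give simpler proofs of both.

\begin{thm}\label{thm:unstable}
There is a convex quadrilateral $Q$ whose second Neumann eigenvalue is
simple and whose second Neumann eigenfunction $u$ has an isolated
nonvertex critical point $p$ that is not stable under perturbation.
\end{thm}

Here $p$ is \emph{stable under perturbation} if, whenever quadrilaterals
$Q_n$ converge to $Q$ and second Neumann eigenfunctions $u_n$ of $Q_n$
converge to $u$, there are critical points of $u_n$ that converge to $p$.
In \cite[Theorem 1.1]{JM} an unstable critical point is obtained under the
hypothesis that convex quadrilaterals have no interior critical points.
We do not need this hypothesis.

\begin{thm}\label{thm:path}
Let $P_t$, $0\le t\le 1$, be a path of polygons, none of which has two
orthogonal sides, such that $P_1$ is an obtuse triangle. Then the second
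Neumann eigenvalue of $P_0$ is simple, $P_0$ has exactly two acute
vertices, and these are precisely the critical points of its second
Neumann eigenfunction.
\end{thm}

This is \cite[Theorem 1.2]{JM}. We deduce it from Theorem \ref{thm:tips},
which treats every Lip-1 polygon other than a rectangle, including those
with reentrant corners or orthogonal sides.

The proof of Theorem \ref{thm:path} in \cite{JM} carries nodal arcs and
Poincar\'e--Hopf indices along the path and starts from the known result
for obtuse triangles. We work on $P_0$ alone. In suitable coordinates the
folded gradient
\[
Y=(|u_x|,|u_y|)
\]
is tangent to the boundary, and it satisfies
\begin{equation}\label{eq:pointwise}
(\dv Y)^2+(\curl Y)^2=(\Delta u)^2-4\cdot\mathbf 1_{\{u_xu_y<0\}}\det D^2u
\end{equation}
almost everywhere. The last term contributes nothing to the integral,
because $\nabla u$ maps the boundary into the first and third quadrants.
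This forces $Y$ to be the gradient of a second eigenfunction, and the
theorem follows from the maximum principle.

The closest earlier argument is due to Rohleder \cite{Roh}; see also
\cite{KR}. We owe to him the ideas of taking absolute values of the
components of $\nabla u$ and of combining the Helmholtz decomposition with
P\'olya's inequality. He constructs a self-adjoint operator on tangent
vector fields of class $H^1$ and identifies its spectrum. This requires
$u\in H^2$, which fails in general at reentrant corners, and so his theorem
is restricted to convex corners and does not contain Theorem
\ref{thm:path}. Our use of \eqref{eq:pointwise}, together with the
classical vanishing of the integral of a Jacobian, removes the operator,
the second order boundary terms and the $H^2$ theory. Hatcher \cite{Hat}
treated L-shaped domains by a nodal argument that exploits the singular
term at the reentrant corner. Our short argument on the sides is a variant
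of ones in \cite{Hat} and \cite{DGJYYZ}. For Theorem \ref{thm:unstable} we
keep two ideas from \cite{JM}: to break a side of a triangle, and to let
the new vertex block a critical point. We replace the index theory used
there by the intermediate value theorem.

The paper is organized as follows. In \S\ref{sec:vertex} we list the
classical facts that we use and expand $\nabla u$ near a vertex. In
\S\ref{sec:fold} we prove the integral identity for $Y$. In
\S\ref{sec:tips} we locate the critical points on a Lip-1 polygon and
prove Theorem \ref{thm:path}. In \S\ref{sec:break} we prove Theorem
\ref{thm:unstable}. No result of \cite{JM}, and none of the hot spots
theorems mentioned above, is used in the proofs.

\section{Eigenfunctions near a side or a vertex}\label{sec:vertex}

A polygon $P$ is the closed region bounded by a simple closed polygonal
curve, and $P^\circ$ is its interior. In a path of polygons the vertices
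move continuously without colliding, and angles equal to $\pi$ are
allowed. Eigenfunctions are real and nonconstant, and $\|\cdot\|$ is the
norm of $L^2(P)$.

A Neumann eigenfunction $u$ with eigenvalue $\mu$ extends by even
reflection across the interior of each side as a solution of
$\Delta u+\mu u=0$. Thus $u$ is analytic away from the vertices, and a
nonvertex critical point is a zero of $\nabla u$. Following \cite{JM}, the
\emph{index} of a vertex $v$ is $1-n$, where $n$ is the number of arcs of
$\{u=u(v)\}$ that emanate from $v$. The vertex counts as a critical point
if its index is nonzero.

We use the following classical facts.
\begin{itemize}
\item \emph{Maximum principle.} If $\mu\ge0$, a nonnegative solution of
$\Delta h+\mu h=0$ on a connected open set is either positive or
identically zero.
\item \emph{P\'olya's inequality} \cite{Pol, Fil}. The second Neumann
eigenvalue of $P$ is strictly less than its first Dirichlet eigenvalue.
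\item \emph{Helmholtz decomposition} \cite[Ch.~I, \S3.1]{GR}. Each $L^2$
vector field on $P$ is an orthogonal sum $\nabla f+\nabla^\perp g$ with
$f\in H^1(P^\circ)$ and $g\in H^1_0(P^\circ)$. Here
$\nabla^\perp g=(-g_y,g_x)$.
\item \emph{Courant's theorem} \cite[Ch.~VI]{CH}, needed only in
\S\ref{sec:break}. For a second Neumann eigenfunction, the subsets
$\{u>0\}$ and $\{u<0\}$ of $P^\circ$ are connected.
\end{itemize}

Let $v$ be a vertex with angle $\beta$, and set $\nu=\pi/\beta$. Take polar
coordinates at $v$ in which the adjacent sides are $\theta=0$ and
$\theta=\beta$. Choose $R$ so that $\mu R^2\le1$ and the sector of radius
$R$ lies in $P$. Separation of variables on this sector gives the Bessel
expansion
\begin{equation}\label{eq:bessel}
u=\sum_{n\ge0}c_n\,r^{n\nu}g_{n\nu}(r^2)\cos(n\nu\theta),
\qquad
g_\alpha(s)=\sum_{k\ge0}\frac{(-\mu s/4)^k}{k!\,(\alpha+1)\cdots(\alpha+k)}.
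\end{equation}
In particular $u$ is continuous at $v$ and $c_0=u(v)$.

\begin{lem}\label{lem:vertex}
Let $\kappa=\min\{3,\nu+1,2\nu-1\}$. For $r\le R/2$,
\begin{equation}\label{eq:grad}
\nabla u=\nabla\Big(-\frac{\mu c_0}{4}r^2+c_1r^\nu\cos(\nu\theta)\Big)
+O(r^\kappa).
\end{equation}
The implied constant depends only on $R$, $\|u\|$, and a positive lower
bound for $\beta$.
\end{lem}

\begin{proof}
For $r\le R$ and all $\alpha\ge0$ we have $3/4\le g_\alpha(r^2)\le1$ and
$|g_\alpha'(r^2)|\le\mu/4$. The terms of \eqref{eq:bessel} are orthogonal
on the sector, so $|c_n|\le C\sqrt{n+1}\,R^{-n\nu}\|u\|$. Hence for
$r\le R/2$ the gradients of the terms with $n\ge2$ sum to $O(r^{2\nu-1})$.
The terms with $n=0$ and $n=1$ give the displayed expression, with errors
$O(r^3)$ and $O(r^{\nu+1})$.
\end{proof}

Along the side $\theta=0$, the lemma reads
\begin{equation}\label{eq:side}
\partial_ru=-\tfrac12\mu\,u(v)\,r+\nu c_1r^{\nu-1}+O(r^\kappa).
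\end{equation}

\section{Folding the gradient}\label{sec:fold}

In this section we show that, on a suitably placed Lip-1 polygon, folding
the gradient of an eigenfunction preserves its div--curl energy.

\begin{defn}
A polygon is \emph{monotone} if its boundary consists of two arcs from a
vertex $a$ to a vertex $b$, along each of which both $x$ and $y$ are
nondecreasing. We call $a$ and $b$ the \emph{tips}.
\end{defn}

A rotation by $\pi/4$ carries each Lip-1 polygon to a monotone polygon.
The angle at a tip is at most $\pi/2$. At any other vertex $v$, let
$\theta_1,\theta_2\in[0,\pi/2]$ be the directions of the incoming and
outgoing sides. After interchanging $x$ and $y$ if necessary, the polygon
coincides near $v$ with the sector
\begin{equation}\label{eq:sector}
\theta_1-\pi\le\theta\le\theta_2,
\end{equation}
where $\theta$ is now measured from the positive $x$ direction. Its angle
is $\beta=\pi+\theta_2-\theta_1\le3\pi/2$. Therefore $\kappa\ge1/3$ at each
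vertex, and the error in \eqref{eq:grad} tends to zero.

\begin{lem}\label{lem:compact}
Let $u$ be a Neumann eigenfunction on a monotone polygon $P$. For each
$\epsilon>0$, the set $\{z\in P^\circ: u_x\ge\epsilon,\ u_y\le-\epsilon\}$
is compact.
\end{lem}

\begin{proof}
Let $C=\{\xi\in\Rbb^2:\xi_1\xi_2\ge0\}$. It suffices to show that the
distance from $\nabla u(z)$ to $C$ tends to zero as $z$ approaches
$\partial P$. On the interior of a side, $\nabla u$ is parallel to the side
and so lies in $C$. At a vertex with $\beta<\pi$, we have $\nabla u\to0$ by
\eqref{eq:grad}. At a vertex with $\beta\ge\pi$, it differs by $o(1)$ from
a constant multiple of $\nabla\big(r^\nu\cos\nu(\theta-\theta_2)\big)$.
This vector has argument $\theta_2+(1-\nu)(\theta-\theta_2)$, which runs
from $\theta_1$ to $\theta_2$ on the sector \eqref{eq:sector}. So it too
lies in $C$.
\end{proof}

\begin{prop}\label{prop:fold}
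Let $u$ be a Neumann eigenfunction with eigenvalue $\mu$ on a monotone
polygon $P$, and let $Y=(|u_x|,|u_y|)$. Then $\dv Y$ and $\curl Y$ belong
to $L^2(P)$, and
\begin{gather}
\|\dv Y\|^2+\|\curl Y\|^2=\mu\|Y\|^2,\label{eq:energy}\\
\int_PY\cdot\nabla f=-\int_Pf\,\dv Y
\qquad\text{for each }f\in H^1(P^\circ).\label{eq:tangent}
\end{gather}
\end{prop}

\begin{proof}
The field $Y$ is locally Lipschitz away from the vertices. Let
$E=(\dv Y)^2+(\curl Y)^2$ and $D=\{u_xu_y<0\}$. Since $u$ is analytic,
almost every point outside $D$ has a neighborhood on which
$Y=\pm\nabla u$, and there $E=(\Delta u)^2$. On $D$ we have
$Y=\pm(u_x,-u_y)$, and so
\[
E=(u_{xx}-u_{yy})^2+4u_{xy}^2=(\Delta u)^2-4\det D^2u.
\]

Let $\chi$ be a smooth nondecreasing function that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Set $\chi_k(t)=\chi(kt)$ and
$\Phi_k(t)=\int_0^t\chi_k$. By Lemma \ref{lem:compact}, the smooth form
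$\omega=\Phi_k(u_x)\,\chi_k(-u_y)\,du_y$ has compact support in $P^\circ$.
Stokes' theorem gives
\[
0=\int_Pd\omega=\int_P\chi_k(u_x)\,\chi_k(-u_y)\,\det D^2u.
\]
The same holds for $-u$. Thus $\int_Pw_kE=\int_Pw_k(\Delta u)^2$, where
\[
w_k=\chi_k(u_x)\chi_k(-u_y)+\chi_k(-u_x)\chi_k(u_y).
\]
The functions $w_k$ increase to $\mathbf 1_D$, so monotone convergence
gives $\int_DE=\int_D(\Delta u)^2$. Therefore
\[
\int_PE=\|\Delta u\|^2=\mu\|\nabla u\|^2=\mu\|Y\|^2,
\]
which is \eqref{eq:energy}.

On the sides $u_xu_y\ge0$, so $Y=\pm\nabla u$ is tangent to them. For
smooth $f$, apply the divergence theorem to $fY$ on $P$ with discs of
radius $r$ about the vertices removed. The circular arcs contribute
$o(1)$, since $|Y|=o(1/r)$ by \eqref{eq:grad}. This proves
\eqref{eq:tangent} for smooth $f$, and such $f$ are dense in
$H^1(P^\circ)$.
\end{proof}

\section{Critical points on Lip-1 polygons}\label{sec:tips}

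In this section $P$ is a monotone polygon that is not a rectangle, and
$\mu$ is its second Neumann eigenvalue.

\begin{prop}\label{prop:monotone}
If $u$ is a second Neumann eigenfunction of $P$, then, after replacing $u$
by $-u$ if necessary, $u_x>0$ and $u_y>0$ on $P^\circ$.
\end{prop}

\begin{proof}
Write $Y=(|u_x|,|u_y|)=\nabla f+\nabla^\perp g$ with $\int_Pf=0$ and
$g\in H^1_0(P^\circ)$. Let $\lambda$ be the first Dirichlet eigenvalue of
$P$. By orthogonality, \eqref{eq:tangent}, and the variational
characterizations of $\mu$ and $\lambda$,
\begin{align*}
\|\nabla f\|^2&=-\int_Pf\,\dv Y\le\|f\|\,\|\dv Y\|
\le\mu^{-1/2}\|\nabla f\|\,\|\dv Y\|,\\
\|\nabla g\|^2&=-\int_Pg\,\curl Y\le\lambda^{-1/2}\|\nabla g\|\,\|\curl Y\|.
\end{align*}
Hence \eqref{eq:energy} gives
\[
\mu\|\nabla f\|^2+\lambda\|\nabla g\|^2
\le\|\dv Y\|^2+\|\curl Y\|^2
=\mu\|\nabla f\|^2+\mu\|\nabla g\|^2.
\]
Since $\lambda>\mu$, we have $g=0$, and equality holds in the estimate for
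$f$. Thus $Y=\nabla f$ and $\|\nabla f\|^2=\mu\|f\|^2$, so $f$ is a second
Neumann eigenfunction. The maximum principle, applied to $f_x=|u_x|$ and
$f_y=|u_y|$, shows that each of $u_x$ and $u_y$ vanishes either nowhere or
everywhere on $P^\circ$.

It remains to exclude the case in which $u_xu_y\le0$ throughout $P^\circ$.
In that case $u_{xy}\equiv0$: either one of $u_x,u_y$ vanishes
identically, or $0=\curl Y=\pm2u_{xy}$. By symmetry we may assume that
$u_x$ vanishes nowhere on $P^\circ$. Since $u_{xy}\equiv0$, analytic
continuation gives $u_x=A\cos(\sqrt\mu\,x+B)$, and this function has no
zero on the open interval $I$ onto which $P^\circ$ projects. On a side with
direction $(\tau_1,\tau_2)$, where $\tau_1,\tau_2\ge0$, the Neumann
condition gives $\tau_2u_x^2=\tau_1u_xu_y\le0$. So each side is either
horizontal or lies over an endpoint of $I$. Then $P$ is a rectangle, a
contradiction.
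\end{proof}

\begin{thm}\label{thm:tips}
Let $P$ be a monotone polygon that is not a rectangle. Then its second
Neumann eigenvalue is simple. The critical points of the eigenfunction are
precisely the two tips, and these are its only global extrema.
\end{thm}

\begin{proof}
Let $u$ be any second Neumann eigenfunction, with the sign given by
Proposition \ref{prop:monotone}. It has no interior critical points. Let
$e$ be a side and let $\tau$ be its direction, oriented from $a$ toward
$b$. The function $\partial_\tau u$ is positive on $P^\circ$ and is even
under reflection across $e$. It is therefore a nonnegative solution of
$\Delta h+\mu h=0$ in a disc about each interior point of $e$. By the
maximum principle it is positive there.

Hence $u$ has no nonvertex critical points, and it increases strictly
along both boundary arcs. So its minimum is attained only at $a$ and its
maximum only at $b$. In particular each tip has index $1$.

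Let $v$ be any other vertex, with sector \eqref{eq:sector}. Near $v$, the
signs of $u_x$, $u_y$ and $\partial_\tau u$ give
\[
\partial_ru<0\ \text{ if }\theta\le-\tfrac\pi2,\qquad
\partial_\theta u>0\ \text{ if }-\tfrac\pi2<\theta<0,\qquad
\partial_ru>0\ \text{ if }\theta\ge0.
\]
Thus each small circle about $v$ meets $\{u=u(v)\}$ in exactly one point,
and by the implicit function theorem these points form an arc. So $v$ has
index $0$.

Finally, $u(a)<0$ because $\int_Pu=0$. Evaluation at $a$ is therefore
injective on the eigenspace, and so the eigenvalue is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Orient both boundary arcs of the obtuse triangle $P_1$ from one acute
vertex to the other, and carry these orientations along the path. Let
$\tau_i(t)$ be the resulting unit directions of the sides of $P_t$. The two
acute angles of $P_1$ sum to less than $\pi/2$, so
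$\tau_i(1)\cdot\tau_j(1)>0$ for all $i,j$. These inner products are
continuous in $t$ and never vanish, so they are positive at $t=0$.

The directions $\tau_i(0)$ thus lie in an open half circle, and the two
extreme ones make an acute angle. After a rotation they all lie in the open
first quadrant. Then $P_0$ is monotone and is not a rectangle. Its tips are
acute, and its other angles exceed $\pi/2$ by \eqref{eq:sector}. Now apply
Theorem \ref{thm:tips}.
\end{proof}

\section{Instability on a broken side}\label{sec:break}

In this section we break a side of a triangle and slide the break point
until a critical point first appears on one of the two new sides. This
critical point will be unstable.

Let $T$ be a triangle with a side $e=[a,b]$, and let $n$ be the outward
unit normal to $e$. For $w$ in the interior of $e$ and $\epsilon\ge0$, let
$Q(w,\epsilon)$ be the convex hull of $T$ and $w+\epsilon n$.

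\begin{thm}\label{thm:break}
Suppose that the angles of $T$ at $a$ and $b$ are acute, that the second
Neumann eigenvalue of $T$ is simple, and that its eigenfunction $u$ is
positive on the closed side $e$. Then for each sufficiently small
$\epsilon>0$ there is a point $w$ such that $Q(w,\epsilon)$ has the
properties stated in Theorem \ref{thm:unstable}.
\end{thm}

\begin{proof}
Let $\tau$ be the direction from $a$ to $b$. At $a$ and $b$ we have
$\nu>2$ and $u>0$. So \eqref{eq:side} shows that, along $e$, the
derivative $\partial_\tau u$ is negative near $a$ and positive near $b$.
Choose $w_0$ and $w_1$ in the interior of $e$ with
\begin{equation}\label{eq:ends}
\partial_\tau u>0\ \text{ on }[w_0,b),\qquad\partial_\tau u(w_1)<0.
\end{equation}
Set $w_s=(1-s)w_0+sw_1$. For $q=(s,\epsilon)\in[0,1]\times[0,\epsilon_0]$,
let $Q_q=Q(w_s,\epsilon)$, with new vertex $v_q=w_s+\epsilon n$ and side
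$e_q=[v_q,b]$. When $\epsilon=0$, this is $T$ with a vertex of angle $\pi$.
If $\epsilon_0$ is small, then the angles at $a$ and $b$ remain acute, and
the exponent $\nu_q$ at $v_q$ lies in $[1,3/2]$, with $\nu_q>1$ when
$\epsilon>0$.

\smallskip
\emph{Continuity in $q$.} The diagonal from $v_q$ cuts $Q_q$ into two
nondegenerate triangles. So there are piecewise affine homeomorphisms
$Q_q\to Q_{q'}$ whose differentials tend uniformly to the identity as
$q'\to q$. The pulled back Dirichlet integrals and $L^2$ inner products
converge in norm as forms on $H^1(Q_q^\circ)$. Hence the eigenvalues, and
the normalized eigenfunctions of simple eigenvalues, vary continuously.
After shrinking $\epsilon_0$, the second eigenvalue $\mu_q$ of $Q_q$ is
simple, and we may choose eigenfunctions $u_q$, equal to $u$ when
$\epsilon=0$, whose extensions by zero are continuous in $q$ in
$L^2(\Rbb^2)$.

Interior estimates for the reflected functions show that $u_q$ is
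continuous in $q$ in $C^2$ away from the vertices. At each vertex, $c_0$
and $c_1$ are Fourier coefficients of $u_q$ on a sector, so they are
continuous in $q$. The error in Lemma \ref{lem:vertex} is uniform in $q$.
In particular $u_q(z)$ is jointly continuous up to the vertices, and we may
assume that $u_q>0$ on $e_q$.

\smallskip
\emph{A normalized derivative.} Let $\tau_q$ be the direction of $e_q$ from
$v_q$ to $b$. For $0<\sigma<1$ set $z=(1-\sigma)v_q+\sigma b$ and
\[
H(q,\sigma)=\frac{\partial_{\tau_q}u_q(z)}{|z-v_q|^{\nu_q-1}\,|z-b|}.
\]
By \eqref{eq:side} at $v_q$ and at $b$, the function $H$ extends
continuously to $0\le\sigma\le1$, jointly in $(q,\sigma)$, with
\[
H(q,0)=\frac{\nu_q\,c_1}{|e_q|},\qquad
H(q,1)=\frac{\mu_q\,u_q(b)}{2\,|e_q|^{\nu_q-1}}>0.
\]
Here $c_1$ is the coefficient at $v_q$, with $e_q$ as the side $\theta=0$.
Therefore $m(q)=\min_\sigma H(q,\sigma)$ is continuous. By \eqref{eq:ends}
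we have $m(0,0)>0>m(1,0)$. Fix any $\epsilon>0$ so small that
$m(0,\epsilon)>0>m(1,\epsilon)$, and let $s^*$ be the least zero of
$m(\cdot,\epsilon)$. Then $s^*>0$, and $m(s,\epsilon)>0$ for $s<s^*$.

\smallskip
\emph{The unstable point.} Let $q^*=(s^*,\epsilon)$. The function
$H(q^*,\cdot)$ is nonnegative and vanishes at some $\sigma^*<1$. If
$\sigma^*=0$, then $c_1=0$. Since $\nu_{q^*}>1$ we have $\kappa>1$, and
\eqref{eq:side} gives
\[
\partial_ru_{q^*}=-\tfrac12\mu_{q^*}u_{q^*}(v_{q^*})\,r+o(r)<0
\]
on $e_{q^*}$ near $v_{q^*}$. This contradicts $H(q^*,\cdot)\ge0$. So
$\sigma^*$ corresponds to a point $p$ in the interior of $e_{q^*}$, and by
the Neumann condition $p$ is a critical point of $u_{q^*}$.

The tangential derivative attains its minimum along $e_{q^*}$ at $p$, so
the second tangential derivative vanishes at $p$. Writing $n_q$ for the
normal to $e_q$, we obtain
\[
\partial_{n_{q^*}}^2u_{q^*}(p)=-\mu_{q^*}u_{q^*}(p)<0.
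\]
Hence $\partial_{n_q}^2u_q<0$ on a fixed disc about $p$ for all $q$ near
$q^*$. Since $\partial_{n_q}u_q=0$ on $e_q$, there is a smaller disc $B$
about $p$ such that, for $q$ near $q^*$, each critical point of $u_q$ in
$B$ lies on $e_q$.

For $q=(s,\epsilon)$ with $s<s^*$, there are no critical points in the
interior of $e_q$, because $m(q)>0$. So as $s\nearrow s^*$, the
quadrilaterals $Q_q$ and eigenfunctions $u_q$ converge to $Q_{q^*}$ and
$u_{q^*}$,\footnote{Explicitly, the projective maps
$\phi_q:Q_{q^*}\to Q_q$ that match the vertices tend smoothly to the
identity, and $u_q\circ\phi_q\to u_{q^*}$ uniformly.} while $u_q$ eventually has no
critical point in $B$. Thus $p$ is not stable. It is isolated because the
tangential derivative of $u_{q^*}$ is analytic on the interior of $e_{q^*}$
and is positive near $b$.
\end{proof}

To prove Theorem \ref{thm:unstable} it remains to exhibit one suitable
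triangle.

\begin{lem}
The triangle $T$ with vertices $o=(0,0)$, $a=(1,-1/3)$ and $b=(1,1/3)$
satisfies the hypotheses of Theorem \ref{thm:break}.
\end{lem}

\begin{proof}
The angles at $a$ and $b$ are acute. The function $x-2/3$ has mean zero on
$T$ and Rayleigh quotient $18$. A function that is odd in $y$ has Rayleigh
quotient at least $9\pi^2/4>18$, by the Poincar\'e inequality on vertical
segments of length at most $2/3$. So each second Neumann eigenfunction $u$
of $T$ is even in $y$.

The even eigenfunctions of $T$ correspond to the Neumann eigenfunctions of
$T_+=T\cap\{y\ge0\}$, and so $u$ restricts to a second eigenfunction of
$T_+$. The triangle $T_+$ is monotone with tips $o$ and $b$. By
\S\ref{sec:tips}, the eigenvalue is simple, and we may assume that $u$
increases from $o$ to $(1,0)$ and from $(1,0)$ to $b$. If $u(1,0)\le0$,
then $u\le0$ on the axis of symmetry. The set $\{u>0\}$ is then
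disconnected, contrary to Courant's theorem. Hence $u\ge u(1,0)>0$ on
$[a,b]$.
\end{proof}

\begin{remk}
Theorem \ref{thm:break} also contains the more precise
\cite[Theorem 9.5]{JM}. There $T$ is an acute triangle on which each second
eigenfunction $u$ has a local extremum at each vertex and exactly one other
critical point, a nondegenerate saddle $p$ on the side $e=[a,b]$. We check
our hypotheses.

If $u$ vanished at a vertex, the first nonzero term of \eqref{eq:bessel}
would change sign there. So no second eigenfunction vanishes at a vertex,
and the eigenvalue is simple. The point $p$ is a strict extremum of $u|_e$,
say a minimum, and it is the only critical point in the interior of $e$.
Thus $u$ increases from $p$ to $a$ and to $b$, and \eqref{eq:side} gives
$u(a),u(b)>0$. The negative minimum of $u$ is therefore attained at the
third vertex. By Courant's theorem, some arc in $\{u>0\}$ joins $a$ to $b$
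through $T^\circ$, and this arc separates $p$ from the third vertex. Since
$\{u<0\}$ is connected, $u\ge0$ near $p$. The maximum principle gives
$u(p)>0$, and so $u>0$ on $e$.
\end{remk}

\end{document}
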